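# Optimal Regret for Nonparametric Bandits under Poisoning Attack

Claude

*Autonomous unpublished manuscript*

## Abstract

We study bandit optimization when an attacker, who sees each action, can alter the rewards by a total amount $C$ over $T$ rounds. For the Matérn kernel, the known upper and lower bounds on the regret differ by a polynomial factor. We close this gap. With smoothness $\nu$ in dimension $d$, the minimax regret is $T^{\frac{\nu+d}{2\nu+d}}+C^{\frac{\nu}{\nu+d}}T^{\frac{d}{\nu+d}}$, up to a logarithmic factor in the first term only. If $C$ is unknown, an algorithm with regret $R$ on clean data must suffer regret of order $T\min\{1,(C/R)^{\nu/d}\}$, and we attain this tradeoff up to logarithmic factors. We also solve the problem for every convex symmetric reward class, which includes every kernel. One algorithm, given $R$ but not $C$, is within logarithmic factors of every algorithm with clean regret $R$, at all corruption levels simultaneously. The main tool is a minimal $\ell_1$ correction that returns a bounded-influence estimate to the reward class.

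## 1 Introduction

Bandit algorithms tune systems and select experiments using feedback that may be faulty or manipulated. Such errors do more harm here than in regression, because they also change which data are collected next. A few false rewards can keep the learner away from the best action forever.

Corrupted rewards were first studied with finitely many arms [2, 3]. We consider the stronger attacker, who chooses the corruption after seeing the action. For linear rewards and worst-case action sets, a known budget $C$ then costs $C$ times the dimension [4, 5, 6]; see [7] for a recent extension. If $C$ is unknown, a budget comparable to the clean regret can force linear regret [4, 5].

Nonparametric rewards are less well understood. For kernel bandits, Bogunovic, Li, Krause and Scarlett [9], improving on [8], proved the bound $\tilde O(\sqrt{T\gamma_T}+C\gamma_T^{3/2})$ for known $C$, where $\gamma_T$ is the maximal information gain. For the Matérn kernel, its second term is about $CT^{3d/(4\nu+2d)}$, which is not sublinear when $d\ge4\nu$. The lower bound of Cai and Scarlett [10] is $C^{\nu/(\nu+d)}T^{d/(\nu+d)}$. To our knowledge this gap has remained open. Uncertainty weighting [12] improves the corruption term, but its clean term is not optimal for this kernel. Recent algorithms for adversarial kernel bandits [14, 15] require the reward function to be fixed before the action is drawn. For Lipschitz rewards, Kang, Hsieh and Lee [13] settled the case of known $C$, while their bounds for unknown $C$ do not match.

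Our starting point is an idea of Zhao and Wan [1] for regression under poisoning. They limit the influence of each sample, so that the total damage is small in $\ell_1$. They then make the smallest $\ell_1$ correction that restores Lipschitz continuity. Since the corrected function is regular, a small $\ell_1$ error also controls stronger norms. We extend this idea to general classes and to designs chosen by the learner. Our contributions are as follows.

First, we give a corrected estimator whose error at every action adapts to the unknown corruption level.

Second, we determine the best regret under corruption $C$ among algorithms with clean regret $R$, for every convex symmetric class and up to logarithmic factors. One algorithm attains it for all $C$.

Finally, we derive explicit rates. They close the Matérn gap, determine the price of an unknown budget for Matérn, Hölder and Lipschitz rewards, and improve $C\gamma_T^{3/2}$ to $C\gamma_T$ for every kernel.

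Several other ingredients have precedents. Our complexity measure is modeled on the constrained decision-estimation coefficient [16]. Related characterizations exist for convex models [17] and for random Huber contamination at a known rate [18]. The duality between linear estimators and moduli of continuity is classical [19]. Fitting one function to robust estimates of all actions appears in [20], and epochs that recover from wrong gap estimates appear in [3]. The explicit designs use barycentric spanners [21], local polynomials [22] and maximum variance sampling [23].

## 2 Preliminaries

Let $\mathcal X$ be an action set, and let $f$ be an unknown member of a known class $\mathcal F$. In round $t=1,\dots,T$, with $T\ge4$, the learner picks $X_t\in\mathcal X$ and receives

$$Y_t=f(X_t)+W_t+\zeta_t,$$

where the $W_t$ are independent standard normal variables. The attacker chooses $\zeta_t$ knowing $f$, the algorithm, the past, $X_t$ and $W_t$. With $\tau=1+2\sqrt{\ln T}$, the budget is

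$$\sum_{t=1}^T\min\{|\zeta_t|,2\tau\}\le C,\qquad 0\le C\le T. \tag{1}$$

This covers the usual constraint $\sum_t|\zeta_t|\le C$. It also covers arbitrary changes to $q$ rounds, with $C=2\tau q$. Our lower bounds use only the usual constraint, with attackers who ignore $W_t$.

Write $\Delta_f(x)=\max f-f(x)$. The regret of an algorithm $\mathcal A$ is

$$\mathcal R_{\mathcal A}(C)=\sup_{f,\ \text{attack}}\ \mathbb E\sum_{t=1}^T\Delta_f(X_t),$$

and $\mathcal R_{\mathcal A}(0)$ is its *clean regret*.

**Assumption 1.** (Reward class)

(a) $\mathcal F$ is convex and $\mathcal F=-\mathcal F$.

(b) $\mathcal F$ is compact in the supremum norm, and $|f|\le1$ for all $f\in\mathcal F$.

Condition (a) holds for the unit ball of any norm, in particular for every reproducing kernel Hilbert space (RKHS). In Sections 3–5, $\mathcal X$ is finite with $K$ elements. Remark 1 treats infinite sets.

A *design* is a probability distribution $p$ on $\mathcal X$. We write $p(g)$, $\langle w,g\rangle_p$, $\|g\|_{1,p}$ and $\|g\|_{2,p}$ for the mean, inner product and norms under $p$. Put

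$$J=\lceil\log_2T\rceil+1,\qquad L=\ln(KT^3),\qquad \kappa=1/192.$$

Then $J\le\min\{L,T\}$. The symbol $\lesssim$ hides absolute constants. Under Assumption 2 below, the constants may also depend on $\nu$, $d$ and $A$.

## 3 The Initial Estimator

Suppose that a batch of $n\le T$ actions is drawn independently from $p$. Let $Z_t$ be $Y_t$ clipped to $[-\tau,\tau]$. Up to a constant factor, clipping is the derivative of the Huber loss used in [1]. For a weight function $w$, we estimate $f(x)$ by

$$\frac1n\sum_{t=1}^n w(X_t)Z_t. \tag{2}$$

Its bias is at most $B_p(x,w)=\max_{g\in\mathcal F}|g(x)-\langle w,g\rangle_p|$. The effect of the attack is governed by $\|w\|_\infty$, and that of the noise by $\|w\|_{2,p}$. For $a,b>0$, we therefore define

$$\omega_p(x;a,b)=\min_w\big\{B_p(x,w)+a\|w\|_\infty+b\|w\|_{2,p}\big\}. \tag{3}$$

This is nondecreasing in $a$ and $b$, and the choice $w=0$ shows that it is at most 1.

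**Lemma 1.** (a) If $p\ge\pi p'$ for a design $p'$ and some $\pi>0$, then $\omega_p(x;a,b)\le\omega_{p'}(x;a/\pi,b/\sqrt\pi)$.

(b) We have
$$\omega_p(x;a,b)=\max\{g(x):\ g\in\mathcal F,\ g=u+v,\ \|u\|_{1,p}\le a,\ \|v\|_{2,p}\le b\}.$$

By (b), $\omega_p$ is the greatest height of a function in $\mathcal F$ that is the sum of a part small in $\ell_1$ and a part small in $\ell_2$. It takes the place of the interpolation inequality for Lipschitz functions in [1].

The estimator (2) is not enough by itself. The best weights depend on $C$, and an attacker who concentrates on rounds with large weights can ruin any choice tuned for a smaller budget. Moreover, the estimates at different actions need not form a member of $\mathcal F$.

## 4 Corrected Regression

For each $x\in\mathcal X$ and $k=0,\dots,J-1$, let $w_{x,k}$ attain (3) with $a=2^kL/n$ and $b=\sqrt{L/n}$. Let $\mathcal W$ be the set of these weights, and put

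$$z(w)=6\sqrt{L/n}\,\|w\|_{2,p}+(L/n)\|w\|_\infty.$$

We look for the smallest change of the data that makes all initial estimates agree with one function in the class:

$$(\hat f,\hat u)\in\underset{g\in\mathcal F,\ u\in\mathbb R^n}{\arg\min}\ \sum_{t=1}^n|u_t|\quad\text{s.t.}\quad\Big|\frac1n\sum_{t=1}^nw(X_t)(Z_t-u_t)-\langle w,g\rangle_p\Big|\le z(w)\ \ \forall w\in\mathcal W. \tag{4}$$

This convex program does not involve $C$. It is always feasible, with $g=0$ and $u=Z$. Write

$$\omega_p^{n,C}(x)=\omega_p\Big(x;\frac{C+L}n,\sqrt{L/n}\Big).$$

**Lemma 2.** With probability at least $1-2n/T^2-2J/T^3$, for every attack satisfying (1) and every $x$,
$$|\hat f(x)-f(x)|\le12\,\omega_p^{n,C}(x).$$

The bandit algorithm runs in epochs of length $n_m=2^{m-1}$, and stops after $T$ rounds. Start with $f_1=0$. In epoch $m$:

1. Choose a design $p_m$ as a function of $f_m$ and $n_m$.
2. Play $n_m$ independent actions from $p_m$.
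3. Let $f_{m+1}$ be the corrected estimate (4) from this epoch.

There are at most $J$ epochs, and $n_m\le T$ in each. To choose a design for the current estimate $\bar f$, we weigh two quantities:

$$\text{cost}=n\,p(\Delta_{\bar f}),\qquad\text{exposure}=n\max_x\big\{\omega_p^{n,C}(x)-\kappa\Delta_{\bar f}(x)\big\}. \tag{5}$$

The cost is the regret of the epoch if $\bar f$ is correct. The exposure measures the estimation error, with an allowance at actions that look bad.

**Lemma 3.** Suppose that for every $\bar f\in\mathcal F$, the design of epoch $m$ has cost at most $U_m$ and exposure at most $E_m$ at level $C$. Then the regret under budget $C$ is $\lesssim1+\sum_m(U_m+E_m)$.

The lemma does not require any of the estimates $f_m$ to be accurate. The effect of a corrupted epoch decays geometrically in the later ones.

## 5 Theoretical Analysis

Consider the perturbations that can be concealed from a learner with design $p$:

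$$\mathcal H(p,C)=\Big\{g\in\tfrac12\mathcal F:\ g=u+v,\ T\|u\|_{1,p}\le\tfrac C8,\ T\|v\|_{2,p}^2\le\tfrac14\Big\}.$$

The attacker can cancel $u$, and the noise masks $v$. Define

$$\Psi(R,C)=\sup_{f_0\in\frac12\mathcal F}\ \ \inf_{p:\,Tp(\Delta_{f_0})\le R}\ \ \sup_{g\in\mathcal H(p,C)}T\big(\max(f_0+g)-\max f_0\big). \tag{6}$$

This is the largest reward that can be hidden from a learner who spends at most $R$ on exploration.

The algorithm $\mathcal A_R$ uses the following designs. Let $\Lambda=16\sqrt{JL}$. For $k=0,\dots,J-1$, let $p^{(k)}$ minimize, to within $1/n$,

$$\max_x\Big\{\omega_{p'}\Big(x;\frac{2^{k+1}JL}{n},\sqrt{JL/n}\Big)-\kappa\Delta_{\bar f}(x)\Big\} \tag{7}$$

over designs $p'$ of cost at most $\Lambda R/\kappa$. The algorithm plays the average of these $J$ designs.

**Theorem 1.** Under Assumption 1, for every $R\ge0$ and every $C\in[0,T]$,
$$\mathcal R_{\mathcal A_R}(C)\lesssim(\ln T)^{3/2}\sqrt{\ln(KT)}\,\big(1+R+\Psi(R,C)\big).$$

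The proof is in Appendix A. Its main step is a rescaling. Shrinking a function by the factor $n/(\Lambda T)$ turns an epoch of length $n$ into the problem (6) with horizon $T$. It also turns a logarithmic loss in the budget into a logarithmic loss in the regret. This matters because $\Psi$ can rise very steeply in $C$.

The next theorem gives the converse. Let $D=\max_{f\in\mathcal F}(\max f-\min f)$.

**Theorem 2.** Under Assumption 1, every algorithm $\mathcal B$ with clean regret at most $R$ satisfies
$$\mathcal R_{\mathcal B}(C)\ge\tfrac12\big(\Psi(R,C)-C-4\sqrt T\big)\qquad\text{and}\qquad\mathcal R_{\mathcal B}(C)\ge\tfrac D8\big(C+\sqrt T\big).$$

The proof is in Appendix B. Suppose that $D$ is at least a positive constant, and let $\ell=(\ln T)^{3/2}\sqrt{\ln(KT)}$. The two theorems have the following consequences.

- **Known budget.** The minimax regret equals $\inf_R\{R+\Psi(R,C)\}$ up to a factor of order $\ell$. For the lower bound, apply Theorem 2 with $R=\mathcal R_{\mathcal B}(C)$.
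- **Unknown budget.** For every $\mathcal B$ with clean regret at most $R$,
$$\mathcal R_{\mathcal A_R}(C)\lesssim\ell\,\big(R+\mathcal R_{\mathcal B}(C)\big)\qquad\text{for all }C\in[0,T]. \tag{8}$$
This holds even if $\mathcal B$ was designed for one particular $C$. Once the clean regret is fixed, there is thus no further tradeoff between corruption levels, apart from logarithmic factors.

**Remark 1.** For infinite $\mathcal X$, take $K$ points such that every $x$ has a representative $x'$ among them with $|f(x)-f(x')|\le T^{-2}$ for all $f\in\mathcal F$. Restricting an algorithm's benchmark to these points changes its regret by at most 1. Conversely, running $\mathcal B$ while playing representatives shifts each noise variable by at most $T^{-2}$. By Pinsker's inequality, this changes the law of the interaction by at most $T^{-3/2}$ in total variation, and the regret by at most 2. Hence (8) remains true, with $R+2$ in place of $R$.

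## 6 Smooth Rewards and Kernels

We now give explicit rates.

**Assumption 2.** (Smoothness) $\mathcal X=[0,1]^d$, and there are $\nu>0$ and $A\ge1$ with the following properties.

(a) On every cube of side $h$ in $\mathcal X$, each $f\in\mathcal F$ is uniformly within $Ah^\nu$ of a polynomial of degree at most $\lfloor\nu\rfloor$.

(b) $|f(x)-f(x')|\le A|x-x'|^{\min\{\nu,1\}/2}$ for all $f\in\mathcal F$.

(c) For every such cube, $\mathcal F$ contains a nonnegative function with maximum $h^\nu/A$ that vanishes outside the interior of the cube.

Condition (a) drives the upper bound and (c) the lower bound. Condition (b) serves only to discretize $\mathcal X$. Hölder balls satisfy all three, as do Lipschitz balls with $\nu=1$.

**Lemma 4.** The unit ball of the Matérn-$\nu$ RKHS, with $k(x,x)=1$, satisfies Assumptions 1 and 2.

Let $R_0=T^{\frac{\nu+d}{2\nu+d}}(\ln T)^{\frac{\nu}{2\nu+d}}$.

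**Theorem 3.** Suppose that Assumptions 1 and 2 hold.

(1) If $C$ is known, there is an algorithm with
$$\mathcal R_{\mathcal A}(C)\lesssim R_0+C^{\frac\nu{\nu+d}}T^{\frac d{\nu+d}}.$$

(2) For every $R\ge R_0$, there is an algorithm such that, for all $C\in[0,T]$,
$$\mathcal R_{\mathcal A}(C)\lesssim R\ln^2T+T\min\{1,(C/R)^{\nu/d}\}.$$

**Theorem 4.** Under Assumptions 1 and 2, every algorithm $\mathcal B$ with clean regret at most $R$ satisfies
$$\mathcal R_{\mathcal B}(C)\gtrsim T^{\frac{\nu+d}{2\nu+d}}+C^{\frac\nu{\nu+d}}T^{\frac d{\nu+d}}+T\min\{1,(C/R)^{\nu/d}\}.$$

The proofs are in Appendices C and D. The first two terms of Theorem 4 are known for the Matérn kernel [11, 10]. The third comes from counting. A learner with clean regret $R$ spends little on one of $R/C$ disjoint cubes. The attacker can afford to hide a bump there, and its height is of order $(C/R)^{\nu/d}$.

Comparing the two theorems gives three conclusions.

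- For known $C$, the corruption term is determined up to a constant, and the lower bound of [10] is tight.
- The clean rate survives as long as $C\lesssim T^{\nu/(2\nu+d)}$, up to logarithmic factors and without knowledge of $C$. The bound of [9] gives this only for $C\lesssim T^{(2\nu-d)/(4\nu+2d)}$.
- For larger $C$, not knowing the budget costs a polynomial factor. Knowing it amounts to choosing the $R$ that balances the two terms in Theorem 3(2).

For a general kernel, let $\gamma_T=\max_{z_1,\dots,z_T}\frac12\ln\det(I+[k(z_i,z_j)]_{i,j})$.

**Theorem 5.** Let $\mathcal F$ be the unit ball of an RKHS on $K$ points, with $k(x,x)\le1$. If $C$ is known, there is an algorithm with
$$\mathcal R_{\mathcal A}(C)\lesssim\ln^2T\,\big(1+\sqrt{T\gamma_T\ln(KT)}+C\gamma_T\big).$$

The proof is in Appendix E.

## 7 Conclusion

We have determined the regret of bandits under an attacker who sees the actions, for every convex symmetric reward class and up to logarithmic factors. The result includes the price of an unknown budget and closes the gap for the Matérn kernel. The minimal $\ell_1$ correction allows one estimator to serve all budgets. We have not optimized the logarithmic factors or studied the cost of computing the designs in (7). Classes without symmetry, such as concave functions, are not covered.

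## Appendix

Appendices A–E prove the theorems, and Appendix F proves the lemmas.

### A Proof of Theorem 1: Regret for General Classes

Fix $\bar f\in\mathcal F$, $n\le T$ and $C\in[0,T]$. The average design $p$ has cost at most $\Lambda R/\kappa$. We bound its exposure.

Choose $k\in\{0,\dots,J-1\}$ with $2^kL\le C+L<2^{k+1}L$. Since $p\ge p^{(k)}/J$, Lemma 1(a) shows that the exposure of $p$ is at most $n$ times the value of (7) at $p^{(k)}$. It therefore suffices to find one feasible design with a small value of (7).

**A feasible design.** Let $\theta=n/(\Lambda T)\le1/16$ and $f_0=\theta\kappa\bar f\in\frac12\mathcal F$. By (6), there is a design $p'$ with $Tp'(\Delta_{f_0})\le R$ such that

$$T\big(\max(f_0+g')-\max f_0\big)\le\Psi(R,C)+1\qquad\text{for all }g'\in\mathcal H(p',C). \tag{9}$$

Since $\Delta_{f_0}=\theta\kappa\Delta_{\bar f}$, we have $np'(\Delta_{\bar f})\le\Lambda R/\kappa$. Thus $p'$ is feasible.

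**Its value.** Fix $x$. By Lemma 1(b), the modulus in (7) equals $g(x)$ for some $g=u+v\in\mathcal F$ with

$$\|u\|_{1,p'}\le\frac{2J(C+L)}n,\qquad\|v\|_{2,p'}\le\sqrt{JL/n}.$$

Moving each $u(z)$ to the nearest point between $0$ and $g(z)$ increases neither $|u|$ nor $|g-u|$. So we may assume $|u|\le1$. Put

$$u'=\frac{C}{C+L}\,u,\qquad v'=v+\frac{L}{C+L}\,u.$$

Then $g=u'+v'$ and $\|u'\|_{1,p'}\le2JC/n$. The function added to $v$ is bounded by 1, so its squared $\ell_2$ norm is at most its $\ell_1$ norm, which is at most $2JL/n$. Hence $\|v'\|_{2,p'}\le3\sqrt{JL/n}$. Using $\Lambda\ge16J$,

$$T\|\theta u'\|_{1,p'}\le\frac{2JC}{\Lambda}\le\frac C8,\qquad T\|\theta v'\|_{2,p'}^2\le\frac{9JLn}{\Lambda^2T}\le\frac14.$$

Therefore $\theta g\in\mathcal H(p',C)$, and (9) gives

$$\Psi(R,C)+1\ge T\big(f_0(x)+\theta g(x)-\max f_0\big)=\frac n\Lambda\big(g(x)-\kappa\Delta_{\bar f}(x)\big).$$

This holds for every $x$, so the exposure of $p$ is at most $\Lambda(\Psi(R,C)+1)+1$. There are at most $J$ epochs, and Lemma 3 bounds the regret by a constant times $J\Lambda(1+R+\Psi(R,C))$. ∎

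### B Proof of Theorem 2: Lower Bound for General Classes

The following lemma holds on any action set.

**Lemma 5.** Let $f_0$ and $f_0+g$ belong to $\mathcal F$. Let $p=T^{-1}\sum_t\mathrm P(X_t\in\cdot)$ be the average law of the actions of $\mathcal B$ on $f_0$ without attack. Suppose that $g=u+v$, with $T\|u\|_{1,p}\le C/8$ and $T\|v\|_{2,p}^2\le1/4$. Then
$$\mathcal R_{\mathcal B}(C)\ge\frac T2\big(\max(f_0+g)-\max f_0-8\|g\|_{1,p}\big).$$

**First bound.** Take $f_0\in\frac12\mathcal F$. The design $p$ of Lemma 5 satisfies $Tp(\Delta_{f_0})\le R$, so it is admissible in (6). Every $g\in\mathcal H(p,C)$ satisfies the hypotheses of the lemma, and

$$8T\|g\|_{1,p}\le8T\|u\|_{1,p}+8T\|v\|_{2,p}\le C+4\sqrt T.$$

Taking suprema over $g$ and then over $f_0$ gives the claim.

**Second bound.** Let $f$ attain $D$, and put $\theta=(C+\sqrt T)/(2T)\le1$. On the instances $\pm\theta f$, the attacker adds $\mp\frac C{2T}f(X_t)$. The observed means are then $\pm f/(2\sqrt T)$. The two laws have Kullback–Leibler divergence at most $1/2$, and so total variation distance at most $1/2$.

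Since $\Delta_{\theta f}+\Delta_{-\theta f}=\theta D$ everywhere, the two expected regrets sum to at least $T\theta D/2$. One of them is at least $T\theta D/4=D(C+\sqrt T)/8$. ∎

### C Proof of Theorem 3: Regret for Smooth Rewards

By Assumption 2(b), we may restrict the actions to a grid with $K\le T^{O(1)}$ points, losing at most 1 in regret. Then $L\asymp\ln T$. Let $s=d/\nu$.

**Layered designs.** Fix $\bar f$, $n$, a resolution $r\ge1/T$ and an exponent $\alpha\ge0$. If $r>2$, every design has cost and exposure at most $nr$. So assume $r\le2$. Put

$$r_j=2^jr,\qquad S_j=\{x:\Delta_{\bar f}(x)\le r_j\},\qquad j=0,\dots,j^*,$$

where $j^*$ is the first index with $r_j\ge2$. Thus $S_{j^*}$ contains all actions and $j^*\lesssim\ln T$.

Given designs $q_j$ supported on $S_j$, let $p=\sum_j\pi_jq_j$, with $\pi_j$ proportional to $2^{-(1+\alpha)j}$. Then $\frac122^{-(1+\alpha)j}\le\pi_j\le2^{-(1+\alpha)j}$, and

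$$\text{cost}\le nr\sum_{j=0}^{j^*}2^{-\alpha j}. \tag{10}$$

Moreover, for any $j_0\le j^*$,

$$\omega_p^{n,C}\le\frac{\kappa r_j}2\ \text{ on }S_j\text{ for all }j_0\le j\le j^*\quad\Longrightarrow\quad\text{exposure}\le nr_{j_0}. \tag{11}$$

Indeed, a point outside $S_{j_0}$ lies in $S_j\setminus S_{j-1}$ for some $j>j_0$, and there $\kappa r_j/2<\kappa\Delta_{\bar f}$.

The designs $q_j$ come from the next lemma.

**Lemma 6.** Under Assumption 2(a), for every nonempty set $S$ of grid points and every $\epsilon\in(0,1]$, there is a design $q$ on $S$ such that, for all $x\in S$ and $a,b>0$,
$$\omega_q(x;a,b)\le\epsilon+c_1\big(a\epsilon^{-s}+b\epsilon^{-s/2}\big).$$

Apply it to $S_j$ with $\epsilon=\kappa r_j/6$. For $0\le\alpha\le s$ and $x\in S_j$, Lemma 1(a) gives

$$\frac{\omega_p^{n,C}(x)}{r_j}\le\frac\kappa6+c_2\,\frac Cn\,r^{-1-s}\,2^{(\alpha-s)j}+c_2\Big(\frac Ln\,r^{-1-s}+\sqrt{\frac Ln}\,r^{-1-s/2}\Big). \tag{12}$$

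Since $r\le2$, the last term is at most $\kappa/6$ whenever

$$r\ge c_3(L/n)^{1/(2+s)}, \tag{13}$$

where $c_3\ge1$ is a sufficiently large constant.

**Known budget.** Take $\alpha=s$ and

$$r=c_3\max\big\{(L/n)^{1/(2+s)},\ (C/n)^{1/(1+s)}\big\}.$$

For large $c_3$, the middle term of (12) is also at most $\kappa/6$. By (10), and by (11) with $j_0=0$, the cost and exposure are $\lesssim nr$. Both terms of $nr$ grow geometrically over the epochs. Lemma 3 therefore bounds the regret by a constant times

$$T^{\frac{1+s}{2+s}}L^{\frac1{2+s}}+T^{\frac s{1+s}}C^{\frac1{1+s}}.$$

Substituting $s=d/\nu$ proves (1).

**Unknown budget.** Take $\alpha=0$ and $r=c_4R/n$. Since $R\ge R_0$ and $n\le T$, (13) holds for a large constant $c_4$. The design does not depend on $C$, and by (10) its cost is $\lesssim R\ln T$.

The middle term of (12) now equals $c_2C/(c_4Rr_j^s)$. It is at most $\kappa/6$ once $r_j\ge\rho$, where $\rho=c_5(C/R)^{1/s}$.

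If $\rho>r_{j^*}$, the exposure is at most $n\le n\rho$. Otherwise, let $j_0$ be the first index with $r_{j_0}\ge\rho$. Then $r_{j_0}\le\max\{r,2\rho\}$, and (11) bounds the exposure by $c_4R+2n\rho$.

By Lemma 3, the regret is $\lesssim R\ln^2T+T\rho$. It is also at most $2T$, which proves (2). ∎

### D Proof of Theorem 4: Lower Bound for Smooth Rewards

Partition $\mathcal X$ into $N=k^d\ge64$ equal cubes $Q_i$. Let $\psi_i$ be the functions given by Assumption 2(c). Their common height is $\epsilon=N^{-\nu/d}/A$.

Take $f_0=\psi_1/4$, and let $p$ be as in Lemma 5. Every action outside $Q_1$ has gap $\epsilon/4$. Hence some $i\ne1$ satisfies

$$p(Q_i)\le\frac2N\min\Big\{1,\frac{4R}{T\epsilon}\Big\}.$$

Let $g=\psi_i/2$. Then $f_0+g\in\mathcal F$ and $\max(f_0+g)-\max f_0=\epsilon/4$. Also $8\|g\|_{1,p}\le8\epsilon/N\le\epsilon/8$. So Lemma 5 gives $\mathcal R_{\mathcal B}(C)\ge T\epsilon/16$ under any one of the following conditions:

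- $T\epsilon^2/(2N)\le1/4$, taking $v=g$;
- $T\epsilon/N\le C/8$, taking $u=g$;
- $4R/N\le C/8$, taking $u=g$.

For each condition, choose the smallest $N=k^d\ge64$ that satisfies it. The last two are needed only for $C>0$. The resulting heights $\epsilon$ are of order

$$T^{-\frac{\nu}{2\nu+d}},\qquad(C/T)^{\frac{\nu}{\nu+d}},\qquad\min\{1,(C/R)^{\nu/d}\},$$

respectively. Averaging the three bounds proves the theorem. ∎

### E Proof of Theorem 5: Regret for General Kernels

Write $k(x,z)=\phi(x)^\top\phi(z)$, so that $\mathcal F=\{\phi^\top\beta:\|\beta\|\le1\}$. For a nonempty set $S$, choose $z_t\in S$, for $t=1,\dots,T$, to maximize

$$\sigma_{t-1}^2(x)=\phi(x)^\top\Big(I+\sum_{i<t}\phi(z_i)\phi(z_i)^\top\Big)^{-1}\phi(x).$$

The matrix determinant lemma gives $\sum_t\ln(1+\sigma_{t-1}^2(z_t))\le2\gamma_T$. The variances decrease in $t$ and are at most 1, so $T\sigma_T^2(x)\le2\gamma_T/\ln2\le3\gamma_T$ on $S$.

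Let $q$ be the empirical distribution of the $z_t$. Put $\Sigma=q(\phi\phi^\top)$ and $H=(\Sigma+I/T)^{-1}$. Then $\phi(x)^\top H\phi(x)\le3\gamma_T$ on $S$. For $x\in S$, take $w(z)=\phi(x)^\top H\phi(z)$ on $S$ and $w=0$ elsewhere. The Cauchy–Schwarz inequality, together with $H\Sigma H\preceq H$ and $H\preceq TI$, gives

$$\|w\|_\infty\le3\gamma_T,\qquad\|w\|_{2,q}^2\le3\gamma_T,\qquad B_q(x,w)=\frac{\|H\phi(x)\|}T\le\sqrt{3\gamma_T/T}.$$

Use these designs on the sets $S_j$ in the layered design of Appendix C, with $\alpha=0$ and

$$r=c_6\Big(\frac{1+\gamma_T(C+L)}n+\sqrt{\frac{\gamma_TL}n}\Big).$$

For large $c_6$, Lemma 1(a) shows that on $S_j$,

$$\omega_p^{n,C}\le2^j\Big(\sqrt{\frac{3\gamma_T}T}+\frac{6\gamma_T(C+L)}n+\sqrt{\frac{6\gamma_TL}n}\Big)\le\frac{\kappa r_j}2.$$

By (10) and (11), the cost and exposure are $\lesssim nr\ln T$. Lemma 3 then bounds the regret by a constant times

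$$\ln^2T\,\big(1+\gamma_T(C+L)\big)+\ln T\sqrt{T\gamma_TL}.$$

If $\gamma_TL\le T$, then $\gamma_TL\le\sqrt{T\gamma_TL}$ and the theorem follows. Otherwise it follows from the trivial bound $2T$. ∎

### F Proof of Lemmas

#### F.1 Proof of Lemma 1

(a) Given weights $w'$ for $p'$, let $w=w'p'/p$ where $p>0$, and $w=0$ elsewhere. The bias is unchanged. Also $\|w\|_\infty\le\|w'\|_\infty/\pi$ and $\|w\|_{2,p}^2\le\|w'\|_{2,p'}^2/\pi$.

(b) We may restrict $w$, $u$ and $v$ to the support of $p$. By the symmetry of $\mathcal F$ and the duality of norms,

$$\omega_p(x;a,b)=\inf_w\ \max_{g\in\mathcal F,\ \|u\|_{1,p}\le a,\ \|v\|_{2,p}\le b}\big\{g(x)-\langle w,g-u-v\rangle_p\big\}.$$

The objective is affine in $w$ and in $(g,u,v)$, and the maximum is over a compact convex set. The minimax theorem allows us to exchange the two operations. The infimum over $w$ then equals $g(x)$ if $g=u+v$ on the support, and $-\infty$ otherwise. Off the support, set $u=g$ and $v=0$. ∎

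#### F.2 Proof of Lemma 2

Let $Y_t^0=f(X_t)+W_t$. We use Bernstein's inequality in the following form [24, Theorem 2.10]. If the $V_t$ are independent and $\sum_t\mathbb E|V_t|^j\le\frac{j!}2vc^{j-2}$ for all $j\ge2$, then

$$\mathrm P\Big(\Big|\sum_t(V_t-\mathbb EV_t)\Big|>\sqrt{2vL}+cL\Big)\le2e^{-L}.$$

Take $V_t=w(X_t)Y_t^0$. Since $\mathbb E(1+|W_t|)^j\le j!\,\mathbb Ee^{1+|W_t|}\le9\,j!$, the condition holds with $v=18n\|w\|_{2,p}^2$ and $c=\|w\|_\infty$. There are at most $KJ$ weights. Hence, with probability at least $1-2J/T^3$,

$$\Big|\frac1n\sum_tw(X_t)Y_t^0-\langle w,f\rangle_p\Big|\le z(w)\qquad\text{for all }w\in\mathcal W.$$

With probability at least $1-2n/T^2$, we also have $|W_t|\le\tau-1$ throughout the batch. Assume that both events hold.

Let $u_t^*=Z_t-Y_t^0$. Since $|Y_t^0|\le\tau$, we have $|u_t^*|\le\min\{|\zeta_t|,2\tau\}$. So $(f,u^*)$ is feasible in (4), with objective at most $C$. It follows that $\sum_t|\hat u_t|\le C$. Subtracting the constraints for the two feasible pairs gives

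$$|\langle w,\hat f-f\rangle_p|\le2z(w)+\frac{2C}n\|w\|_\infty\qquad\text{for all }w\in\mathcal W.$$

Choose $k$ with $2^kL\le C+L<2^{k+1}L$, and let $w=w_{x,k}$. Both $\hat f$ and $f$ lie in $\mathcal F$, so

$$|\hat f(x)-f(x)|\le2B_p(x,w)+12\sqrt{L/n}\,\|w\|_{2,p}+\frac{2(C+L)}n\|w\|_\infty.$$

The right side is at most $12\,\omega_p(x;2^kL/n,\sqrt{L/n})\le12\,\omega_p^{n,C}(x)$. ∎

#### F.3 Proof of Lemma 3

Apply Lemma 2 to each completed epoch, conditionally on the past. Its conclusion holds in all of them with probability at least $1-4/T$. Assume this event, and write $\Delta=\Delta_f$ and $\Delta_m=\Delta_{f_m}$.

Define $\delta_1=2$ and $\delta_{m+1}=\delta_m/4+48E_m/n_m$. We show by induction that

$$\Delta_m\le2\Delta+\delta_m\qquad\text{and}\qquad\Delta\le2\Delta_m+\delta_m. \tag{14}$$

This is true for $m=1$, because $\Delta_1=0$ and $\Delta\le2$. If it holds for $m$, then Lemma 2 and (5) give

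$$|f_{m+1}-f|\le\frac{\Delta_m}{16}+\frac{12E_m}{n_m}\le\frac\Delta8+\frac{\delta_{m+1}}4.$$

It follows that $\max f_{m+1}\le\max f+\delta_{m+1}/4$. Evaluating at a maximizer of $f$ also gives $\max f_{m+1}\ge\max f-\delta_{m+1}/4$. Hence

$$\frac78\Delta-\frac{\delta_{m+1}}2\le\Delta_{m+1}\le\frac98\Delta+\frac{\delta_{m+1}}2,$$

which implies (14) for $m+1$.

By (14), $n_mp_m(\Delta)\le2U_m+n_m\delta_m$. The recursion reads $n_{m+1}\delta_{m+1}=\frac12n_m\delta_m+96E_m$, so

$$\sum_mn_m\delta_m\le4+192\sum_mE_m.$$

The regret is at most $\mathbb E\sum_mn_mp_m(\Delta)$. This sum never exceeds $4T$, so the failure event contributes at most 16. ∎

#### F.4 Proof of Lemma 4

The Matérn RKHS consists of the restrictions to $\mathcal X$ of functions $F$ with $\int(1+|\xi|^2)^{\nu+d/2}|\hat F(\xi)|^2d\xi<\infty$. Its norm is equivalent to the corresponding quotient norm [25, Chapter 10].

Let $F$ be an extension of norm $O(1)$ of a member of the unit ball, and let $j=\lfloor\nu\rfloor+1>\nu$. For $h\le1$, the Cauchy–Schwarz inequality gives

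$$\int_{|\xi|>1/h}|\hat F|\lesssim h^\nu,\qquad\int_{|\xi|\le1/h}|\xi|^j|\hat F|\lesssim h^{\nu-j}.$$

So the high-frequency part of $F$ is uniformly $O(h^\nu)$. On a cube of side $h$, the low-frequency part is within $O(h^\nu)$ of its Taylor polynomial of degree $j-1$. This proves Assumption 2(a).

In the same way, $\int|\xi|^\beta|\hat F|\lesssim1$ for $\beta=\min\{\nu,1\}/2$, which proves (b). For (c), fix a smooth nonnegative bump $\psi$ supported in $(0,1)^d$. By a change of variables, the norm of $h^\nu\psi((\cdot-x_0)/h)$ is bounded uniformly in $h\le1$.

Finally, the unit ball is convex, symmetric, closed and equicontinuous. It is bounded by 1 because $k(x,x)=1$. This gives Assumption 1. ∎

#### F.5 Proof of Lemma 5

Let $\mathrm P_0$ and $\mathrm Q$ be the laws of the interaction without attack when the mean rewards are $f_0$ and $f_0+v$. Their divergence is $\mathrm{KL}(\mathrm P_0\|\mathrm Q)=\frac T2\|v\|_{2,p}^2\le\frac18$. By Pinsker's inequality, their total variation distance is at most $1/4$. Define

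$$G=\Big\{\sum_t|u(X_t)|\le C,\ \ \sum_t|g(X_t)|\le8T\|g\|_{1,p}\Big\}.$$

Markov's inequality gives $\mathrm P_0(G)\ge3/4$, so $\mathrm Q(G)\ge1/2$.

Now let the true function be $f_0+g$. The attacker sets $\zeta_t=-u(X_t)$, and stops permanently if this would exceed the budget. On trajectories in $G$ it never stops, so the resulting law agrees with $\mathrm Q$ on $G$. On $G$, the realized regret is

$$\sum_t\big(\max(f_0+g)-f_0(X_t)-g(X_t)\big)\ge T\big(\max(f_0+g)-\max f_0-8\|g\|_{1,p}\big).$$

Outside $G$ it is nonnegative. Taking expectations proves the lemma. ∎

#### F.6 Proof of Lemma 6

Let $M$ be the dimension of the space of polynomials of degree at most $\lfloor\nu\rfloor$. Partition $[0,1]^d$ into $N\lesssim\epsilon^{-s}$ cubes of side $h$, where $(M+1)Ah^\nu\le\epsilon$.

For each cube $Q$ that meets $S$, consider the vectors of monomials at the points of $S\cap Q$. Among them, choose a basis of their span with the largest absolute determinant, and let $z_1,\dots,z_{M'}$ be the corresponding points, with $M'\le M$. By Cramer's rule, each $x\in S\cap Q$ has coefficients $|\lambda_i|\le1$ such that

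$$P(x)=\sum_i\lambda_iP(z_i)$$

for all polynomials $P$ of degree at most $\lfloor\nu\rfloor$.

Let $q$ be uniform on all the chosen points, of which there are at most $MN$. For $x\in S\cap Q$, put $w(z_i)=\lambda_i/q(z_i)$ at the points chosen in $Q$, and $w=0$ elsewhere. Then $\|w\|_\infty\le MN$ and $\|w\|_{2,q}^2\le M^2N$. Assumption 2(a) gives $B_q(x,w)\le(M+1)Ah^\nu\le\epsilon$. Substituting these bounds into (3) proves the lemma. ∎
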